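\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Min}{\mathrm{min}}
\newcommand{\sub}{\subseteq}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Generic minimal actions without finite generation]
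  {Generic minimal actions of groups that are not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05, 37B10; Secondary 20E22, 43A07}
\keywords{Cantor dynamics, generic actions, minimal subshifts of finite type, non-finitely generated groups, amenable groups, topological full groups}

\begin{document}

\begin{abstract}
We prove that a group does not have to be finitely generated in order to have a generic minimal action on the Cantor space. In fact, every countable group $H$ embeds in a non-finitely generated group $G$, amenable if $H$ is, whose space of minimal actions has a comeager conjugacy class.

The generic minimal action of $G$ is an inverse limit of minimal subshifts of finite type. In particular, there are non-finitely generated groups, even amenable ones, with infinite minimal subshifts of finite type. This answers a question of Doucha, Melleray, and Tsankov.

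For the space of all actions, we find new obstructions. If a non-finitely generated group has a generic action, then one of its finitely generated subgroups contains a positive power of every element, and the group is not locally hyperbolic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The actions of a countable group $G$ on the Cantor space $\Omega$ form a Polish space $\Xi(G)$, and the minimal actions form a $G_\delta$ subset $\Xi_\Min(G)$. The group $\Homeo(\Omega)$ acts on both spaces by conjugation. If one of them has a comeager conjugacy class, then a single system accounts for all generic behavior in that space, and a basic problem is to understand for which groups this happens.

The space $\Xi(G)$ has such a class for $G = \Z$, by Kechris and Rosendal~\cite{KR}, for finitely generated free groups, by Kwiatkowska~\cite{Kw}, and for free products of finitely many finite or cyclic groups, by Doucha~\cite{Do}. It has none for $\Z^d$ with $d \geq 2$, by Hochman~\cite{Ho12}, nor, more generally, for recursively presented groups carrying a non-empty subshift of finite type (SFT) without computable points, by Carrasco-Vargas~\cite{CV}. For $\Xi_\Min(G)$, a comeager class was found by Hochman~\cite{Ho08} for $\Z$ and by Doucha, Melleray, and Tsankov~\cite{DMT} for all finitely generated free groups.

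All of the positive examples above are finitely generated, and there is a reason for this. The criteria of \cite{Do} and \cite{DMT} require a dense supply of subshifts that are pinned down by finitely many local conditions. But finitely many conditions involve only a finitely generated subgroup $K$. If $G$ is not finitely generated, every SFT is therefore a product of infinitely many independent copies of a $K$-subshift, one for each coset, and such a product looks far from rigid. Accordingly, the known results for non-finitely generated groups have been negative: $\Xi(G)$ has no comeager class for the free group of infinite rank \cite{KR}, for several families of groups considered in \cite{Do}, and for all non-finitely generated amenable groups, while $\Xi_\Min(G)$ has none for infinite locally finite groups \cite[Corollary~1.9]{DMT}.

\subsection*{Minimal actions}

Our main result shows that, for minimal actions, finite generation is not needed (see Corollary~\ref{c:generic}).

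\begin{theorem}
  \label{intro:generic}
  Every countable group $H$ embeds in a countable group $G$, which is not finitely generated, such that $\Xi_\Min(G)$ has a comeager conjugacy class. The actions in this class are inverse limits of minimal SFTs. If $H$ is amenable, then $G$ can be taken amenable.
\end{theorem}

Thus, in the last result quoted from \cite{DMT}, ``locally finite'' cannot be weakened to ``amenable and not finitely generated''. Theorem~\ref{intro:generic} is a consequence of the following statement about subshifts (see Theorem~\ref{th:main}).

\begin{theorem}
  \label{intro:sft}
  The group $G$ can be chosen so that for every non-empty $G$-SFT $X$, there are an infinite minimal $G$-SFT $Z$ and a continuous equivariant map $Z \to X$.
\end{theorem}

It is asked in \cite[Question~7.18]{DMT} whether a non-finitely generated group can have even one non-trivial minimal SFT, or one non-trivial minimal sofic subshift. The closest earlier work is that of Salo~\cite{Sa}. He answered the second question by constructing a minimal sofic subshift on a group $(F_4 \times F_2) \rtimes F_\infty$, and he left the first one open. Theorem~\ref{intro:sft} answers it.

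\begin{cor}
  \label{intro:answer}
  There is a countable amenable group which is not finitely generated and admits infinite minimal SFTs.
\end{cor}

Amenable examples are new in the sofic case as well.\footnote{The introduction of \cite{Sa} quotes \cite[Proposition~7.16]{DMT} as excluding amenable groups. That proposition concerns only locally finite groups.} That SFTs on non-finitely generated groups can have strong dynamical properties was first shown by Barbieri~\cite{Ba23}, for strong aperiodicity.

The group $G$ is the union of a chain $K_0 < K_1 < \cdots$ of finitely generated groups, each of finite index in the next. Up to a common direct factor, each inclusion has the form
\[
  P \times \big(P \wr \Alt(e)\big) \ < \ P \wr \Alt(e+1).
\]
Co-induction along this inclusion turns a $P$-flow $Z$ into $Z^{e+1}$ with $P^{e+1}$ acting coordinatewise, so it preserves minimality. The price is that the finitely generated group $K_0$ must have infinitely many prescribed direct factors. These are supplied by groups that we call \emph{reservoirs}, built from topological full groups. We also use reservoirs to diagonalize over all local rules: each rule is either made unsatisfiable, or satisfied on a direct factor. In the second case, we split off one more factor, whose relations encode the forbidden patterns of a minimal subshift of solutions. This turns that subshift into a factor of a minimal SFT.

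Several ingredients have precedents. Finitely generated groups with infinitely many alternating direct factors go back to B.~H.~Neumann~\cite{Ne}. Our use of topological full groups relies on Matui's commutator argument~\cite{Ma}, on finite approximations in the spirit of Grigorchuk and Medynets~\cite{GM}, and on the amenability theorem of Juschenko and Monod~\cite{JM}. Testing patterns by commutators in $\Alt(5)$ is the idea behind Barrington's theorem~\cite{Bar}. Making a subshift sofic by passing to a direct product is familiar from simulation theorems \cite{Ba19, BSS}, which are used in \cite{Sa}; we need a version with no computability hypothesis and prove it directly. The diagonalization resembles the construction of $\langle\mathrm{self}\rangle$-PA enumeration oracles by Miller and Soskova (see \cite{GKMS}).

\subsection*{The space of all actions}

Doucha~\cite{Do} asked whether $\Xi(G)$ itself can have a comeager conjugacy class when $G$ is not finitely generated. We do not settle this question, but we show that an example would have to be very special (see Theorem~\ref{th:obstruction}). A group has the \emph{special symbol property} \cite{DY} if the orbit closure of the characteristic function of the identity is a sofic subshift.

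\begin{theorem}
  \label{intro:obstruction}
  Let $G$ be a countable group which is not finitely generated, and suppose that $\Xi(G)$ has a comeager conjugacy class. Then there is a finitely generated $K \leq G$ that contains a positive power of every element of $G$. Unless $G$ is a torsion group, no finitely generated subgroup containing $K$ has the special symbol property.
\end{theorem}

This excludes Salo's group, the groups $\mathrm{SL}_n(\Q)$ for $n \geq 2$, and all non-finitely generated groups that are locally hyperbolic (see Corollary~\ref{c:examples}).

\section{Preliminaries}

\subsection{Flows and subshifts}

All groups are countable. A \emph{$G$-flow} is an action of $G$ on a non-empty, compact, metrizable, zero-dimensional space. A \emph{$G$-map} is a continuous equivariant map, and a \emph{factor map} is a surjective $G$-map. For a finite alphabet $A$, the group $G$ acts on $A^G$ by $(g \cdot x)(h) = x(g^{-1}h)$. The subflows of $A^G$ are the \emph{subshifts}, and $\cS(A^G)$ is the space of subshifts with the Vietoris topology. A subshift is \emph{sofic} if it is a factor of an SFT. We do not distinguish between isomorphic flows.

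If $G \to G'$ is a homomorphism, every $G'$-flow can be regarded as a $G$-flow, its \emph{pull-back}. If $T$ is finitely generated, then the pull-back of a $P$-SFT to $P \times T$ is an SFT: one adds the requirement that configurations be invariant under right multiplication by the generators of $T$.

We will use the following two criteria. Let $\cP(G)$ be the class of those subshifts which are the unique minimal subshift of some sofic subshift. It contains all minimal sofic subshifts.

\begin{theorem}[{\cite[Theorem~1.1, Corollary~2.10, Proposition~3.6, Theorem~A.9, Corollary~A.11]{DMT}}]
  \label{th:criterion-min}
  Let $G$ be infinite and suppose that every non-empty $G$-SFT contains a member of $\cP(G)$. Then $\Xi_\Min(G)$ has a comeager conjugacy class. An action $\xi$ in this class is the Fra\"iss\'e limit of $\cP(G)$. In particular, every subshift factor of $\xi$ is in $\cP(G)$, and given factor maps $\alpha \colon \xi \to Y$ and $\beta \colon Z \to Y$ with $Y, Z \in \cP(G)$, there is a factor map $\gamma \colon \xi \to Z$ with $\beta \circ \gamma = \alpha$.
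\end{theorem}

\begin{theorem}[\cite{Do}, {\cite[Corollary~3.3, Theorem~1.7]{DMT}}]
  \label{th:criterion-all}
  Suppose that $G$ is not finitely generated. Then $\Xi(G)$ has a comeager conjugacy class iff minimal sofic subshifts are dense in $\cS(A^G)$ for every $A$.
\end{theorem}

By a theorem of Gao, Jackson, and Seward~\cite{GJS}, every countable group has a free subshift. Taking a minimal subshift of a product, we see that \emph{every subshift receives a $G$-map from a free minimal subshift}.

\subsection{Local rules}

A \emph{rule} over a group $\Gamma$ is a tuple $\cR = (A; g_1, \dots, g_k; \cD)$, where $A$ is a finite initial segment of the natural numbers, $g_i \in \Gamma$, and $\cD \sub A^k$. There are countably many rules over $\Gamma$. Given a homomorphism $\phi \colon \Gamma \to \Delta$, which will always be clear from the context, we let
\[
  X_\cR(\Delta) = \big\{ x \in A^\Delta : \big(x(h\phi(g_1)), \dots, x(h\phi(g_k))\big) \in \cD \text{ for all } h \in \Delta \big\}.
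\]
This set is either empty or an SFT, and every $\Gamma$-SFT is of the form $X_\cR(\Gamma)$. For any further homomorphism $\psi \colon \Delta \to \Delta'$, we have a $\Delta$-map
\begin{equation}
  \label{eq:pull-back}
  X_\cR(\Delta') \to X_\cR(\Delta), \qquad x \mapsto x \circ \psi.
\end{equation}

For a finite $F \sub \Gamma$, a finitely supported probability measure $\mu$ on $\Delta$ is \emph{$(F, \epsilon)$-invariant} if $\|\phi(g)\mu - \mu\|_1 < \epsilon$ for all $g \in F$. This property is preserved by pushing $\mu$ forward along a homomorphism. By Reiter's criterion, $\Gamma$ is amenable iff it carries such a measure for all $F$ and all $\epsilon > 0$.

\begin{lemma}
  \label{l:limits}
  Let $\Gamma \to \Delta_0$ be a homomorphism and let $\Delta_0 \onto \Delta_1 \onto \cdots$ be surjections with direct limit $\Delta_\infty$.
  \begin{enumerate}
  \item If $\cR$ is a rule over $\Gamma$ and $X_\cR(\Delta_\infty) = \emptyset$, then $X_\cR(\Delta_r) = \emptyset$ for all large $r$.
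  \item If $\Delta_\infty$ is amenable, $F \sub \Gamma$ is finite, and $\epsilon > 0$, then $\Delta_r$ carries an $(F, \epsilon)$-invariant measure for all large $r$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The images of the sets $X_\cR(\Delta_r)$ in $X_\cR(\Delta_0)$ are compact and decreasing, and their intersection is the image of $X_\cR(\Delta_\infty)$.

  (ii) Take an $(F,\epsilon)$-invariant measure on $\Delta_\infty$ and lift its support bijectively to a set $D \sub \Delta_0$. For large $r$, the map $\Delta_r \to \Delta_\infty$ is injective on the image of $D \cup FD$. The lifted measure on $\Delta_r$ is then $(F,\epsilon)$-invariant.
\end{proof}

\subsection{Co-induction}

For $K \leq G$ and a $K$-flow $Z$, the \emph{co-induced} flow is
\[
  \Coind_K^G Z = \{ z \in Z^G : z(gk) = k^{-1} \cdot z(g) \text{ for all } g \in G,\ k \in K \},
\]
on which $G$ acts by left shift. Restriction to a transversal identifies it with $Z^{G/K}$. Co-induction is functorial, and it can be performed in stages. If $Z \sub A^K$ is a subshift, then $\Coind_K^G Z$ is the set of $x \in A^G$ such that $k \mapsto x(gk)$ belongs to $Z$ for every $g \in G$ (see \cite[Section~7.1]{DMT}). In particular, $\Coind_K^G X_\cR(K) = X_\cR(G)$. So co-induction preserves being an SFT and being sofic.

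\begin{lemma}
  \label{l:union}
  Let $G$ be the union of a chain $K_0 \leq K_1 \leq \cdots$ and let $Z$ be a $K_0$-flow. If $\Coind_{K_0}^{K_m} Z$ is minimal for every $m$, then $\Coind_{K_0}^G Z$ is minimal.
\end{lemma}
\begin{proof}
  Restriction to $K_m$ is a $K_m$-factor map $\Coind_{K_0}^G Z \to \Coind_{K_0}^{K_m} Z$. Every non-empty open subset of $\Coind_{K_0}^G Z$ contains the preimage of a non-empty open set under one of these maps, so it meets every orbit.
\end{proof}

\subsection{Wreath products}

We write $P \wr \Alt(d) = P^d \rtimes \Alt(d)$. This group is perfect if $P$ is perfect and $d \geq 5$. The elements that fix the first coordinate form a subgroup of index $d$, which we identify with $P \times (P \wr \Alt(d-1))$. Any elements $\tau_1, \dots, \tau_d \in \Alt(d)$ with $\tau_i(1) = i$ form a transversal for it. If $p \in P$, we write $p^{(i)} = \tau_i p \tau_i^{-1}$ for the copy of $p$ in the $i$th coordinate.

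\begin{lemma}
  \label{l:wreath-minimal}
  Let $e \geq 5$ and consider the groups
  \[
    K = P \times \big(P \wr \Alt(e)\big) \times T \ \leq \ K' = \big(P \wr \Alt(e+1)\big) \times T.
  \]
  If $Z$ is a minimal $P$-flow, pulled back to $K$, then $\Coind_K^{K'} Z$ is minimal and $T$ acts trivially on it.
\end{lemma}
\begin{proof}
  Identify the co-induced flow with $Z^{e+1}$ by $z \mapsto (z(\tau_j))_j$. The element $\tau_j^{-1} p^{(i)} \tau_j$ equals $p$ if $j = i$, and lies in $P \wr \Alt(e)$ otherwise. Hence $P^{e+1}$ acts coordinatewise on $Z^{e+1}$, and this action is minimal. The group $T$ commutes with the $\tau_j$ and acts trivially on $Z$, so it acts trivially on $Z^{e+1}$.
\end{proof}

\begin{lemma}
  \label{l:wreath-generation}
  Let $P = \langle p_1, \dots, p_k \rangle$ and $d \geq \max(5, k+2)$. Let $\phi \in P^d$ have the entries $p_1, \dots, p_k$ in $k$ distinct coordinates and the entry $1$ elsewhere. Then the subgroup $N$ of $P \wr \Alt(d)$ generated by $\Alt(d)$ and $\phi \Alt(d) \phi^{-1}$ contains $[P,P]^d$. In particular, if $P$ is perfect, then $N = P \wr \Alt(d)$.
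\end{lemma}
\begin{proof}
  Suppose that $p_a$ was placed in the coordinate $j$. Let $j', j''$ be two unused coordinates and let $\tau = (j\ j'\ j'')$. The element $\phi \tau \phi^{-1} \tau^{-1} \in N$ has the entry $p_a$ at $j$, the entry $p_a^{-1}$ at $j'$, and is trivial elsewhere. As $\Alt(d)$ is $2$-transitive, it follows that both $N \cap (P^{(1)} \times P^{(2)})$ and $N \cap (P^{(1)} \times P^{(3)})$ project onto $P^{(1)}$. The commutator of these two subgroups is $[P,P]^{(1)}$. Now conjugate by $\Alt(d)$.
\end{proof}

The next lemma is a variant of the embedding theorem of Neumann and Neumann~\cite{NN}. We recall the argument in order to keep track of amenability.

\begin{lemma}
  \label{l:perfect}
  Every countable group $H$ embeds in a finitely generated perfect group, which is amenable if $H$ is.
\end{lemma}
\begin{proof}
  Let $H_1 \leq H^\Z \rtimes \Z$ be generated by the shift and the functions which are trivial on $(-\infty, -1]$ and constant on $[0, \infty)$. Commutators of these functions with the shift give a copy of $H$ in the coordinate $0$, so $H \leq [H_1, H_1]$. The group $H_1$ is built by extensions from $\bigoplus_\Z H$, $H$, and $\Z$.

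  Write $H_1 = \{g_1, g_2, \dots\}$. Let $\phi \in H_1^\Z$ take the value $g_n$ at $2^n$ and be trivial elsewhere, and let $H_2 \leq H_1^\Z \rtimes \Z$ be generated by $\phi$ and the shift. The supports of two distinct translates of $\phi$ share at most one point. So the commutators of these translates are finitely supported, and they include every $[g_m, g_n]$ in the coordinate $0$. Thus $H \leq [H_2, H_2]$, and $H_2$ is an extension of a subgroup of $\bigoplus_\Z H_1$ by a metabelian group.

  Finally, by Lemma~\ref{l:wreath-generation}, a subgroup of $H_2 \wr \Alt(5)$ generated by two copies of $\Alt(5)$ contains $[H_2,H_2]$. All three steps preserve amenability.
\end{proof}

\section{Encoding a subshift in a direct factor}

In this section, $R$ is a finitely generated group, $Y \sub A^R$ is an arbitrary subshift, and $J = \Alt(5)$. The group $R$ acts on the group $L = C(Y, J)$ of continuous functions by $({}^r l)(y) = l(r^{-1} \cdot y)$, and we set
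\[
  M(Y) = L \rtimes R.
\]
This group acts on $Y \times J$ by $r \cdot (y, \beta) = (r \cdot y, \beta)$ and $l \cdot (y, \beta) = (y, l(y)\beta)$.

We identify $\lambda \in J^A$ with the function $y \mapsto \lambda(y(1))$ in $C(A^R, J)$. For $w \in C(A^R, J)$, we write $\bar w \in L$ for its restriction to $Y$.

\begin{lemma}
  \label{l:lamps}
  The $R$-translates of $J^A$ generate $C(A^R, J)$. The group $M(Y)$ is finitely generated. It is perfect if $R$ is perfect, and amenable if $R$ is amenable.
\end{lemma}
\begin{proof}
  Let $\beta_C$ be the function equal to $\beta \in J$ on the clopen set $C$ and to $1$ elsewhere. As $[\beta_C, \beta'_{C'}] = [\beta, \beta']_{C \cap C'}$ and $J$ is perfect, the group generated by the translates of $J^A$ contains $\beta_C$ for every $\beta$ and every cylinder $C$. These functions generate $C(A^R, J)$. Since $w \mapsto \bar w$ is surjective, $M(Y)$ is generated by $R$ and the image of the finite perfect group $J^A$. For the last claim, note that $L$ is locally finite.
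\end{proof}

\begin{prop}
  \label{p:encoding}
  Suppose that $Y$ is free and minimal. Let $d \geq 5$ and $S = M(Y) \wr \Alt(d)$. Then there is a minimal $(R \times S)$-SFT, with more than one point, which factors onto the pull-back of $Y$.
\end{prop}
\begin{proof}
  Write $M = M(Y)$, $\Gamma = R \times S$, and $S_1 = M \wr \Alt(d-1)$. The group $\Gamma$ contains $R \times M \times S_1$, and we consider the following subgroups of the latter:
  \[
    N_0 = \{ (t, t, s) : t \in R,\ s \in S_1 \}, \qquad
    N = \{ (t, lt, s) : t \in R,\ l \in L,\ s \in S_1 \}.
  \]
  We identify $L$ with $1 \times L \times 1$, so that $N = L \rtimes N_0$. The group $N$ acts on $Y \times J$ through its projection to $M$.

  Let $Z$ be the set of pairs $(u, v) \in A^\Gamma \times J^\Gamma$ such that for all $g \in \Gamma$,
  \begin{align}
    u(gs) &= u(g) && \text{for } s \in S, \label{eq:Z1} \\
    v(gn) &= v(g) && \text{for } n \in N_0, \label{eq:Z2} \\
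    v(g \bar\lambda) &= \lambda(u(g))^{-1} v(g) && \text{for } \lambda \in J^A. \label{eq:Z3}
  \end{align}
  As $S$ and $N_0$ are finitely generated, these conditions amount to finitely many local ones. By \eqref{eq:Z1}, there is a unique $y \in A^R$ such that $u(r, s) = y(r)$ for all $(r,s) \in \Gamma$. The map $\Phi \colon (u,v) \mapsto y$ is a $\Gamma$-map from $Z$ to the pull-back of $A^R$.

  We first show that $\Phi$ takes values in $Y$. We claim that
  \begin{equation}
    \label{eq:holonomy}
    v(g \bar w) = w(r^{-1} \cdot y)^{-1} v(g) \quad \text{for all } g = (r,s) \in \Gamma,\ w \in C(A^R, J).
  \end{equation}
  Right multiplication by $\bar w$ does not change $r$, so the set of $w$ for which this holds for all $g$ is a subgroup. By Lemma~\ref{l:lamps}, we may assume that $w = {}^t\lambda$ with $t \in R$ and $\lambda \in J^A$. Then $\bar w = n \bar\lambda n^{-1}$ with $n = (t,t,1) \in N_0$, and
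  \[
    v(g \bar w) = v(g n \bar\lambda) = \lambda(u(gn))^{-1} v(gn) = \lambda(y(rt))^{-1} v(g).
  \]
  Since $w(r^{-1} \cdot y) = \lambda(y(rt))$, the claim follows. If $y \notin Y$, there is a function $w$ with $\bar w = 1$ and $w(y) \neq 1$, and this contradicts \eqref{eq:holonomy} for $g = 1$.

  Next we describe the fiber of $\Phi$ over a point $y \in Y$. Given any $v \in J^\Gamma$, define $\eta \colon \Gamma \to Y \times J$ by $\eta(r,s) = (r^{-1} \cdot y, v(r,s))$. Conditions \eqref{eq:Z2} and \eqref{eq:Z3} say precisely that $\eta(gn) = n^{-1} \cdot \eta(g)$ for all $g \in \Gamma$ and all $n$ in $N_0$ or in the image of $J^A$, that is, for all $n$ in a generating set of $N$. Consequently, $v$ can be prescribed arbitrarily on a transversal for $\Gamma / N$, and it is determined by these values. The elements $(r, \tau_j)$, with $r \in R$ and $1 \leq j \leq d$, form such a transversal. This identifies $\Phi^{-1}(y)$ with $J^{R \times \{1, \dots, d\}}$. In particular, $\Phi[Z] = Y$ and $Z$ has more than one point.

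  The subgroup $L^d \leq S$ preserves the fiber $\Phi^{-1}(y)$. For $l \in L$, the element $\tau_j^{-1} l^{(i)} \tau_j$ equals $l$ if $j = i$, and lies in $S_1 \leq N_0$ otherwise. So \eqref{eq:Z2} and \eqref{eq:holonomy} give
  \[
    (l^{(i)} \cdot v)(r, \tau_j) =
    \begin{cases}
      l(r^{-1} \cdot y)\, v(r, \tau_j) & \text{if } j = i, \\
      v(r, \tau_j) & \text{otherwise.}
    \end{cases}
  \]
  As $Y$ is free, the points $r^{-1} \cdot y$ are distinct, and an element of $L$ can take arbitrary values at finitely many of them. Hence $L^d$ acts minimally on every fiber. Finally, a subflow of $Z$ maps onto $Y$ because $Y$ is minimal. So it meets every fiber, and therefore it contains every fiber.
\end{proof}

\section{Groups with many direct factors}

\subsection{A finitely generated group of local permutations}

Let $\sigma$ be the shift on $O = 2^\Z$. For a subshift $B \sub O$, let $\hat B = B \times \{0, \dots, 4\}$. Define a homeomorphism $\theta$ of $\hat O$ by $\theta(b, i) = (b, i+1)$ for $i < 4$ and $\theta(b, 4) = (\sigma b, 0)$. For each $k \in \Z$, every point of $\hat O$ can be written uniquely as $\theta^{k+i}(b, 0)$ with $b \in O$ and $0 \leq i \leq 4$.

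Let $\Alt(5)$ act on $\{0, \dots, 4\}$. For $\pi \in \Alt(5)$, $k \in \Z$, and a clopen set $C \sub O$, let $\pi_{k, C}$ be the homeomorphism of $\hat O$ given by
\[
  \theta^{k+i}(b, 0) \mapsto \theta^{k + \pi(i)}(b, 0) \quad \text{for } b \in C,\ 0 \leq i \leq 4,
\]
and equal to the identity elsewhere. Let $\Sigma$ be the group generated by all $\pi_{k,C}$. It preserves $\hat B$ for every subshift $B$, and we denote by $\Sigma(B)$ its image in $\Homeo(\hat B)$. Part (i) of the next lemma is an instance of Matui's argument \cite{Ma}.

\begin{lemma}
  \label{l:Sigma}
  The following hold:
  \begin{enumerate}
  \item $\Sigma$ is finitely generated and perfect.
  \item If $B'$ and $B''$ are disjoint subshifts, then $\Sigma \to \Sigma(B') \times \Sigma(B'')$ is surjective.
  \item If $B$ is a finite orbit, then $\Sigma(B)$ is the alternating group of the set $\hat B$.
  \item If $B$ is infinite and minimal, then $\Sigma(B)$ is amenable. Moreover, if $B$ is the intersection of a decreasing sequence of subshifts $B_r$, then $\Sigma(B)$ is the direct limit of the groups $\Sigma(B_r)$.
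  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The group $\Sigma$ is perfect because it is generated by copies of $\Alt(5)$. Note that $\pi_{k+5, C} = \pi_{k, \sigma C}$. So there are only finitely many elements of the form $\pi_{k, O}$ or $\pi_{0, C_0}$, where $C_0 = \{b : b(0) = 1\}$. Let $\Sigma_0$ be the group that they generate, and let $\cB_k$ be the collection of clopen sets $C$ such that $\pi_{k,C} \in \Sigma_0$ for all $\pi$.

  The collection $\cB_k$ contains $O$ and is closed under complements. It is closed under intersections because $[\pi_{k,C}, \pi'_{k,C'}] = [\pi, \pi']_{k, C \cap C'}$. Moreover, a set $C$ belongs to $\cB_k$ as soon as $\pi_{k,C} \in \Sigma_0$ for a single $\pi \neq 1$, as one sees by conjugating by the elements $\pi'_{k,O}$. Since $(1\ 2\ 3)_{k, C} = (0\ 1\ 2)_{k+1, C}$, it follows that $\cB_k$ does not depend on $k$. This Boolean algebra is then shift-invariant, and it contains $C_0$. So it contains all clopen sets, and $\Sigma_0 = \Sigma$.

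  (ii) Let $D$ be a clopen set containing $B'$ and disjoint from $B''$. Then $\pi_{k, C \cap D}$ acts as $\pi_{k,C}$ on $\hat B'$ and trivially on $\hat B''$. Now exchange the roles of $B'$ and $B''$.

  (iii) The set $\hat B$ is a single $\theta$-cycle and all generators act on it as even permutations. Taking sets $C$ that meet $B$ in one point, we obtain the $3$-cycles on any three consecutive points. These generate the alternating group.

  (iv) Every $g \in \Sigma$ has the form $g(z) = \theta^{c(z)}(z)$ for some continuous $c \colon \hat O \to \Z$. So $\Sigma(B)$ is a subgroup of the topological full group of the Cantor minimal system $(\hat B, \theta)$, which is amenable by \cite{JM}. If $g$ acts trivially on $\hat B$, then $c$ vanishes on $\hat B$, as $\theta$ has no periodic points there. By compactness, $c$ vanishes on $\hat B_r$ for large $r$.
\end{proof}

\subsection{Reservoirs}

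For a subshift $B \sub O$ and a set $E \sub \Sigma$, let
\[
  \tilde U(B, E) = \big(\Sigma(B) * \langle f \rangle\big) \big/ \big\langle\!\big\langle\, [f, s f s^{-1}] : s \in E \,\big\rangle\!\big\rangle,
\]
where $\langle f \rangle$ is infinite cyclic. Let $U(B,E)$ be the subgroup generated by $\Sigma(B)$ and $f \Sigma(B) f^{-1}$. By Lemma~\ref{l:Sigma}, $U(B,E)$ is finitely generated and perfect. If $B' \sub B$ and $E' \supseteq E$, there is a canonical surjection $U(B,E) \onto U(B',E')$.

\begin{lemma}
  \label{l:splitting}
  If $B', B'' \sub B$ are disjoint and $E', E'' \supseteq E$, then the canonical map $U(B,E) \to U(B',E') \times U(B'',E'')$ is surjective.
\end{lemma}
\begin{proof}
  By Lemma~\ref{l:Sigma}~(ii), the image of $\Sigma(B)$ contains $\Sigma(B') \times 1$. For the same reason, the image of $f \Sigma(B) f^{-1}$ contains $f \Sigma(B') f^{-1} \times 1$. These two groups generate $U(B',E') \times 1$. The other factor is treated in the same way.
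\end{proof}

\begin{defn}
  A \emph{reservoir} is a group $U(B,E)$, where $B \sub O$ is an infinite irreducible SFT and $E \sub \Sigma$ is finite.
\end{defn}

We need some standard facts about $\Z$-subshifts (see \cite{LM}). An infinite irreducible SFT $B$ contains arbitrarily large finite orbits. It also contains infinitely many infinite minimal subshifts, since some power of it contains a full $2$-shift. If $B' \sub B$ is an infinite minimal subshift, then the SFTs defined by the words of length $r$ of $B'$ are infinite and irreducible, they decrease to $B'$, and they are contained in $B$ for large $r$. It follows that for every minimal subshift of $B$, finite or not, there is an infinite irreducible SFT inside $B$ which is disjoint from it.

\begin{prop}
  \label{p:reservoir}
  Let $U$ be a reservoir.
  \begin{enumerate}
  \item For every finitely generated perfect group $P$, there are $d \geq 5$, a reservoir $U'$, and a surjection $U \onto (P \wr \Alt(d)) \times U'$.
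  \item There are surjections $U \onto U^{(1)} \onto U^{(2)} \onto \cdots$ whose direct limit $\Lambda$ is finitely generated, perfect, and amenable, and which have the following property. For every $r$, there are a reservoir $U'$ and a surjection $U^{(r)} \onto \Lambda \times U'$ whose first coordinate is the limit map.
  \end{enumerate}
\end{prop}
\begin{proof}
  Write $U = U(B,E)$.

  (i) Let $P = \langle p_1, \dots, p_k \rangle$. Choose a finite orbit $B' \sub B$ such that $d = |\hat B'|$ is at least $k(2|E|+1) + 5$, and identify $\Sigma(B')$ with $\Alt(d)$. Choosing one point at a time, we find distinct $j_1, \dots, j_k \in \hat B'$ such that $s j_a \neq j_b$ whenever $s \in E$ and $a \neq b$. Let $\phi \in P^d$ have the entry $p_a$ at $j_a$ and be trivial elsewhere. For $s \in E$, the elements $\phi$ and $s \phi s^{-1}$ agree in every coordinate where both are non-trivial, so they commute. Hence $f \mapsto \phi$ defines a homomorphism $\tilde U(B', E) \to P \wr \Alt(d)$. By Lemma~\ref{l:wreath-generation}, it maps $U(B',E)$ onto $P \wr \Alt(d)$. Now take an infinite irreducible SFT $B'' \sub B$ disjoint from $B'$, set $U' = U(B'', E)$, and apply Lemma~\ref{l:splitting}.

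  (ii) Let $B' \sub B$ be infinite and minimal, and let $B_r \sub B$ be infinite irreducible SFTs decreasing to $B'$. Let $E_r \supseteq E$ be finite sets increasing to $\Sigma$, and set $U^{(r)} = U(B_r, E_r)$. By Lemma~\ref{l:Sigma}~(iv), the direct limit of the groups $\tilde U(B_r, E_r)$ is $\tilde U(B', \Sigma)$. This is the restricted wreath product $\Z \wr \Sigma(B')$, which is amenable. The direct limit of the groups $U^{(r)}$ is its subgroup $\Lambda = U(B', \Sigma)$. Given $r$, take an infinite irreducible SFT $B'' \sub B_r$ disjoint from $B'$, set $U' = U(B'', E_r)$, and apply Lemma~\ref{l:splitting}.
\end{proof}

\section{Groups with a generic minimal action}

\subsection{The construction}

Fix a countable group $H$. We construct finitely generated perfect groups $R_n$, reservoirs $U_n$, and homomorphisms $\Gamma_n \to \Gamma_{n+1}$, where $\Gamma_n = R_n \times U_n$. To start, let $R_0 \geq H$ be given by Lemma~\ref{l:perfect} and let $U_0 = U(O, \emptyset)$.

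At stage $n$, we are given a rule $\cR_n$ over one of the groups $\Gamma_m$, $m \leq n$, and a finite set $F_n \sub \Gamma_n$. By the usual bookkeeping, we arrange that for every $m$:
\begin{itemize}
\item every rule over $\Gamma_m$ is equal to $\cR_n$ for some $n \geq m$;
\item the image in $\Gamma_n$ of any given element of $\Gamma_m$ lies in $F_n$ for all large $n$.
\end{itemize}
The stage consists of three steps.

\smallskip
\emph{Step 1: deciding the rule.} Apply Proposition~\ref{p:reservoir}~(ii) to $U_n$ to obtain groups $U^{(r)}$ with limit $\Lambda_n$, and set $Q_n = R_n \times \Lambda_n$. This is the direct limit of the groups $R_n \times U^{(r)}$. By Lemma~\ref{l:limits}, we can choose $r$ so that $\Delta_n = R_n \times U^{(r)}$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item \label{i:decide} if $X_{\cR_n}(\Delta_n) \neq \emptyset$, then $X_{\cR_n}(Q_n) \neq \emptyset$;
\item \label{i:reiter} if $R_n$ is amenable, then $\Delta_n$ carries an $(F_n, 2^{-n})$-invariant measure.
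\end{enumerate}
Fix a surjection $U^{(r)} \onto \Lambda_n \times U_n'$ as in the proposition.

\smallskip
\emph{Step 2: encoding a solution.} Choose a free minimal $Q_n$-subshift $Y_n$. If $X_{\cR_n}(Q_n) \neq \emptyset$, choose it so that there is a $Q_n$-map $Y_n \to X_{\cR_n}(Q_n)$. The group $M_n = M(Y_n)$ is finitely generated and perfect by Lemma~\ref{l:lamps}. So Proposition~\ref{p:reservoir}~(i) gives a surjection $U_n' \onto (M_n \wr \Alt(d_n)) \times U_n''$. Set
\[
  P_n = Q_n \times \big(M_n \wr \Alt(d_n)\big).
\]
By Proposition~\ref{p:encoding}, there is a minimal $P_n$-SFT $Z_n$, with more than one point, which factors onto the pull-back of $Y_n$.

\smallskip
\emph{Step 3: enlarging the group.} The group $P_n$ is finitely generated and perfect, so Proposition~\ref{p:reservoir}~(i) gives a surjection $U_n'' \onto (P_n \wr \Alt(e_n)) \times U_{n+1}$. Set
\[
  R_{n+1} = P_n \wr \Alt(e_n + 1).
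\]

\smallskip
Composing the surjections chosen in the three steps, we obtain
\[
  U_n \onto S_n \times U_{n+1}, \quad \text{where } S_n = \Lambda_n \times \big(M_n \wr \Alt(d_n)\big) \times \big(P_n \wr \Alt(e_n)\big).
\]
The group $R_n \times S_n = P_n \times (P_n \wr \Alt(e_n))$ is the stabilizer of the first coordinate in $R_{n+1}$. We define the homomorphism $\Gamma_n \to \Gamma_{n+1}$ as the composition
\begin{equation}
  \label{eq:transition}
  R_n \times U_n \onto \Delta_n \onto (R_n \times S_n) \times U_{n+1} \hookrightarrow R_{n+1} \times U_{n+1}.
\end{equation}
This completes stage $n$. Let $G$ be the direct limit of the groups $\Gamma_n$. Denote by $K_n$ and $T_n$ the images of $\Gamma_n$ and $U_n$ in $G$. Both are finitely generated.

\subsection{Properties of the limit}

\begin{lemma}
  \label{l:structure}
  The group $R_n$ embeds in $G$ and $K_n = R_n \times T_n$. The inclusion $K_n \leq K_{n+1}$ is
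  \begin{equation}
    \label{eq:inclusion}
    P_n \times \big(P_n \wr \Alt(e_n)\big) \times T_{n+1} \ \leq \ \big(P_n \wr \Alt(e_n+1)\big) \times T_{n+1}.
  \end{equation}
  In particular, $G$ contains $H$ and is not finitely generated. If $H$ is amenable, then so is $G$.
\end{lemma}
\begin{proof}
  By \eqref{eq:transition} and induction on $m > n$, the image of $\Gamma_n$ in $\Gamma_m$ is
  \[
    (R_n \times S_n \times \dots \times S_{m-1}) \times U_m,
  \]
  where the group in parentheses is a subgroup of $R_m$. Here $R_n$ is mapped identically to the first factor and $U_n$ is mapped onto the product of the others. So the projection $\Gamma_n \to R_n$ factors through the image of $\Gamma_n$ in every $\Gamma_m$, and hence through $K_n$. This gives $K_n = R_n \times T_n$. Now \eqref{eq:inclusion} follows from \eqref{eq:transition}. The index of $K_n$ in $K_{n+1}$ is $e_n + 1 > 1$, so $G$ is the union of a strictly increasing chain.

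  Suppose that $H$ is amenable. Then $R_0$ is amenable. If $R_n$ is amenable, then so are $Q_n$, $M_n$, $P_n$, and $R_{n+1}$. Thus \ref{i:reiter} applies at every stage. Pushing the measures forward along the maps $\Delta_n \to G$, we obtain Reiter's condition for $G$.
\end{proof}

Using \eqref{eq:inclusion}, we regard $Z_n$ as a $K_n$-flow, and we set $\tilde Z_n = \Coind_{K_n}^G Z_n$.

\begin{lemma}
  \label{l:minimal}
  For every $n$, the flow $\tilde Z_n$ is an infinite minimal $G$-SFT.
\end{lemma}
\begin{proof}
  The complement of $P_n$ in $K_n$ displayed in \eqref{eq:inclusion} is finitely generated. So $Z_n$ is a $K_n$-SFT and $\tilde Z_n$ is a $G$-SFT. It is infinite because $Z_n$ has more than one point and $K_n$ has infinite index.

  We show by induction on $m \geq n$ that $\Coind_{K_n}^{K_m} Z_n$ is the pull-back of a minimal $P_m$-flow. This is true for $m = n$. If it is true for $m$, then by \eqref{eq:inclusion} and Lemma~\ref{l:wreath-minimal}, the flow $\Coind_{K_n}^{K_{m+1}} Z_n$ is minimal and $T_{m+1}$ acts trivially on it. It is therefore pulled back along the projection $K_{m+1} \to R_{m+1}$. This projection factors through $P_{m+1}$, of which $R_{m+1}$ is a direct factor, and the induction is complete. Now apply Lemma~\ref{l:union}.
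\end{proof}

\begin{theorem}
  \label{th:main}
  Every countable group $H$ embeds in a countable, non-finitely generated group $G$, amenable if $H$ is, with the following property: for every non-empty $G$-SFT $X$, there are an infinite minimal $G$-SFT $Z$ and a $G$-map $Z \to X$.
\end{theorem}
\begin{proof}
  Let $G$ be the group constructed above. By Lemma~\ref{l:structure}, only the last property remains to be checked. A rule defining $X$ involves finitely many elements of $G$, which can be lifted to some $\Gamma_m$. So $X = X_{\cR_n}(G)$ for some $n$.

  The map $\Gamma_n \to G$ factors through $\Delta_n$. As $X \neq \emptyset$, it follows from \eqref{eq:pull-back} that $X_{\cR_n}(\Delta_n) \neq \emptyset$, and then from \ref{i:decide} that $X_{\cR_n}(Q_n) \neq \emptyset$. The map $\Gamma_n \to Q_n$ is the composition $\Gamma_n \to K_n \to P_n \to Q_n$. So Step~2 and \eqref{eq:pull-back} provide $K_n$-maps
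  \[
    Z_n \to Y_n \to X_{\cR_n}(Q_n) \to X_{\cR_n}(K_n).
  \]
  Co-inducing their composition to $G$, we obtain a $G$-map $\tilde Z_n \to X_{\cR_n}(G) = X$. We conclude by Lemma~\ref{l:minimal}.
\end{proof}

\begin{cor}
  \label{c:generic}
  Let $G$ be as in Theorem~\ref{th:main}. Then $\Xi_\Min(G)$ has a comeager conjugacy class, and the actions in this class are inverse limits of minimal SFTs.
\end{cor}
\begin{proof}
  In the notation of Theorem~\ref{th:main}, the image of $Z$ in $X$ is minimal and sofic. So Theorem~\ref{th:criterion-min} applies. Let $\xi$ belong to the comeager class.

  Let $\alpha \colon \xi \to Y$ be a factor map onto a subshift. Then $Y$ is the unique minimal subshift of a factor $X'$ of some SFT $X$. Take a minimal SFT $Z$ with a $G$-map to $X$. The image of $Z$ in $X'$ is minimal, so it equals $Y$. By Theorem~\ref{th:criterion-min}, $\alpha$ factors through a factor map $\xi \to Z$.

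  Now enumerate the clopen subsets of $\Omega$ as $c_0, c_1, \dots$. Apply the previous paragraph repeatedly, taking for $Y$ at step $k$ the subshift factor generated by $c_k$ together with the SFT obtained at the previous step. This gives an inverse system of minimal SFT factors of $\xi$ which separates the points of $\Omega$. Its limit is $\xi$.
\end{proof}

This proves Theorems~\ref{intro:generic} and~\ref{intro:sft}. Corollary~\ref{intro:answer} is the case where $H$ is trivial.

Condition \ref{i:decide} depends on the outcome of an emptiness problem, and the subshifts $Y_n$ need not be computable. So the construction does not address the following.

\begin{question}
  Is there a recursively presented, non-finitely generated group $G$ such that $\Xi_\Min(G)$ has a comeager conjugacy class?
\end{question}

\section{Obstructions in the space of all actions}

To obtain a generic minimal action, it was enough to find one minimal sofic subshift in each SFT. By Theorem~\ref{th:criterion-all}, a generic element of $\Xi(G)$ requires more: the minimal subshift must also display any prescribed pattern of the SFT. This is a strong restriction.

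\begin{theorem}
  \label{th:obstruction}
  Let $G$ be a countable group which is not finitely generated, and suppose that $\Xi(G)$ has a comeager conjugacy class. Then there is a finitely generated $K \leq G$ such that:
  \begin{enumerate}
  \item every element of $G$ has a positive power in $K$;
  \item if $G$ has an element of infinite order, then no finitely generated group $H$ with $K \leq H \leq G$ has the special symbol property.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We first observe that if $X$ is a sofic $G$-subshift and $C \sub X$ is non-empty and clopen, then some minimal subshift of $X$ meets $C$. Indeed, passing to a cover, we may assume that $X \sub A^G$ is an SFT. The subshifts of $X$ that meet $C$ then form a non-empty open subset of $\cS(A^G)$, and Theorem~\ref{th:criterion-all} applies.

  By the same theorem, there is a minimal sofic subshift $Y \sub 2^G$ in which both symbols occur. Write $Y$ as the image of an SFT under a map on letters, and let $K$ be generated by the group elements appearing in a rule for this SFT. Then $Y$ is co-induced from a $K$-subshift in which both symbols occur. In other words, the restrictions of a point of $Y$ to distinct left $K$-cosets can be chosen independently.

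  (i) Suppose that $a \in G$ has no positive power in $K$, so that the cosets $a^n K$, $n \in \Z$, are distinct. Then the closed set
  \[
    D = \{ y \in Y : y(a^n) = 1 \text{ for all } n \in \Z \}
  \]
  is non-empty. It is nowhere dense in $Y$, because it restricts infinitely many independent coordinates. Consider the sofic subshift
  \[
    X = \{ (y, m) \in Y \times 2^G : m(ga) = m(g) \text{ and } m(g) \leq y(g) \text{ for all } g \in G \}
  \]
  and its clopen subset $C = \{(y,m) \in X : m(1) = 1\}$. The projection of $C$ to $Y$ is $D$; in particular, $C \neq \emptyset$. Let $W \sub X$ be a minimal subshift that meets $C$. Finitely many translates of $C$ cover $W$, and $W$ projects onto the minimal flow $Y$. So finitely many translates of $D$ cover $Y$, a contradiction.

  (ii) Let $a \in G$ have infinite order, and suppose that $H \geq K$ has the special symbol property. Co-induction gives a sofic subshift $X \sub 2^G$ in which the symbol $1$ occurs and whose points have at most one $1$ in each left $H$-coset. Let $x$ belong to a minimal subshift of $X$ in which $1$ occurs. By minimality, there is a finite $F \sub G$ such that for every $g \in G$, we have $x(gf) = 1$ for some $f \in F$. By (i), there is a positive power $b$ of $a$ such that $f^{-1} b f \in K$ for all $f \in F$. Choose $i \neq j$ and $f \in F$ with $x(b^i f) = x(b^j f) = 1$. Then $b^i f$ and $b^j f$ are distinct elements of the same left $H$-coset, a contradiction.
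\end{proof}

\begin{cor}
  \label{c:examples}
  Let $G$ be a countable group which is not finitely generated. Then $\Xi(G)$ has no comeager conjugacy class in each of the following cases:
  \begin{enumerate}
  \item $H_1(G; \Q)$ is infinite-dimensional, as it is for Salo's group;
  \item $G = \mathrm{SL}_n(\Q)$ with $n \geq 2$;
  \item every finite subset of $G$ is contained in a hyperbolic subgroup.
  \end{enumerate}
\end{cor}
\begin{proof}
  Suppose otherwise and let $K$ be given by Theorem~\ref{th:obstruction}.

  (i) As every element of $G$ has a positive power in $K$, the map $H_1(K;\Q) \to H_1(G;\Q)$ is surjective. But its domain is finite-dimensional.

  (ii) We have $K \leq \mathrm{SL}_n(\Z[1/q])$ for some $q$. If $p$ is a prime not dividing $q$, the diagonal matrix with entries $p, p^{-1}, 1, \dots, 1$ has no positive power in $K$.

  (iii) Hyperbolic groups have the special symbol property \cite{DY}, so $G$ must be a torsion group. Since torsion hyperbolic groups are finite, $G$ is locally finite. This contradicts \cite[Corollary~1.9]{DMT}.
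\end{proof}

The groups constructed in Section~5 do satisfy condition (i) of Theorem~\ref{th:obstruction}, since $K_0$ has finite index in every $K_n$. For the amenable ones, $\Xi(G)$ nevertheless has no comeager class by \cite[Corollary~1.9]{DMT}, so this condition is not sufficient. Doucha's question remains open for the groups that escape these obstructions.

\end{document}
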